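# The Gündüz–Liu–Liu bound for the primitive diamond channel from one entropy identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gündüz, Liu and Liu recently proved a five-constraint upper bound on the capacity of the primitive diamond relay channel. We derive the whole bound from one telescoping entropy identity, read once without conditioning and once conditioned on the codeword. The cardinality bounds are unchanged. We also give an elementary proof of their second result, that for Gaussian channels the bound is attained by Gaussian variables and equals the bound of Wu, Özgür, Peleg and Shamai. A scalar coupling replaces the minimax and doubling arguments.

## 1. Statements and previous work

Logarithms are to base 2, and bold letters denote vectors of length $n$.

A uniform message of rate $R$ is encoded as $\mathbf X$ and sent over a memoryless channel $p(y|x)p(z|x)$. Relay 1 forwards a function $J$ of $\mathbf Y$ that takes at most $2^{nC_1}$ values. Relay 2 forwards a function $K$ of $\mathbf Z$ that takes at most $2^{nC_2}$ values. The rate $R$ is *achievable* if the message can be decoded from $(J,K)$ with error probability tending to zero. Our $Y,Z$ are the $Y_1,Y_2$ of [1].

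The channel either has finite alphabets or is Gaussian, with power $P$ and noise variances $N_1,N_2$. In the Gaussian case we rescale so that
$$Y=\alpha X+\xi,\qquad Z=\beta X+\eta,\qquad \alpha=\sqrt{P/N_1},\quad \beta=\sqrt{P/N_2}.$$
Here $\xi,\eta$ are independent standard normal noises, and the average input power is at most 1.

Call a law *admissible* if it has the form
$$p(x)\,p(y|x)\,p(z|x)\,p(u|x,y)\,p(v|x,z),$$
with $\mathbb E X^2\le1$ in the Gaussian case. The main theorem of [1] is the following.

**Theorem 1** ([1, Theorem 5]). *If $R$ is achievable, then some admissible law satisfies*
$$
\begin{aligned}
R&\le I(X;Z)+C_1-I(U;Y|X), &&\text{(1a)}\\
R&\le I(X;Y)+I(X;Z|U)-I(X;Y|U), &&\text{(1b)}\\
R&\le I(X;Y)+C_2-I(V;Z|X), &&\text{(1c)}\\
R&\le I(X;Z)+I(X;Y|V)-I(X;Z|V), &&\text{(1d)}\\
R&\le C_1+C_2-I(U;Y|X)-I(V;Z|X). &&\text{(1e)}
\end{aligned}
$$
*For finite alphabets one may take $|\mathcal U|\le|\mathcal X||\mathcal Y|+1$ and $|\mathcal V|\le|\mathcal X||\mathcal Z|+1$.*

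The second result of [1] evaluates this bound for the Gaussian channel. It is Theorem 2 in Section 3.

### Previous proofs

Wu, Özgür, Peleg and Shamai [2] improved on the cut-set bound for this channel. Theorem 1 matches their Gaussian bound, and numerical examples in [1] show that it can beat their discrete bound.

The only proof of Theorem 1 that I know is the one in [1]. It adapts the single-relay converse of El Gamal, Gohari and Nair [3, Proposition 1] and uses two different single-letterization arguments.

* For (1b) and (1d), it applies the Csiszár–Körner–Marton sum identity to a difference of mutual informations.
* For the penalty terms $I(U;Y|X)$ and $I(V;Z|X)$, it uses a separate chain-rule expansion. Multi-letter Markov chains then change the conditioning until it matches the auxiliary variables of the first argument. This is done for (1a) and (1c), and again for (1e).

The Gaussian evaluation in [1] uses a minimax exchange, two doubling-and-rotation arguments in the style of Geng and Nair [4], a perturbed channel and the Darmois–Skitovich theorem. It ends with an optimization over six covariance parameters. The single-relay analogue of that result is in [3].

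### What is new

The theorems are those of [1]. The contribution is in the proofs.

1. **The second single-letterization argument is unnecessary.** We telescope entropies rather than mutual informations, which keeps apart the two terms of
$$I(\mathbf X;J,\mathbf Z)=H(J,\mathbf Z)-H(J,\mathbf Z|\mathbf X).$$
The same identity bounds both terms. The difference of the two bounds is (1b), and the second bound alone is the penalty term. The auxiliary variable needs only one conditional independence property, the one already required for admissibility. Constraints (1a), (1c) and (1e) become three cases of one inequality.

2. **The Gaussian evaluation needs none of the machinery listed above.** It follows from a scalar coupling, an explicit optimizer and two quadratic discriminants.

The variable $U$ is the one used in [1], following [3]. The identity is the entropy form of the sum identity of Körner, Marton and Csiszár [5, 6], whose telescoping nature was emphasized by Kramer [7]. The coupling is the scalar case of one that Bai, Wu and Özgür [8] applied to $n$-dimensional vectors, building on Talagrand [9]. We prove both tools below, and no result of [1]–[9] is assumed.

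## 2. Proof of Theorem 1

Fix a code of length $n$. Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and put $(X,Y,Z)=(X_Q,Y_Q,Z_Q)$. This triple follows the channel law and inherits the power constraint. As in the point-to-point converse,
$$H(\mathbf Y)\le nH(Y|Q)\le nH(Y),\qquad H(\mathbf Y|\mathbf X)=nH(Y|X), \tag{2}$$
and likewise for $\mathbf Z$.

In the Gaussian case, $H$ is differential entropy in the output coordinates. Every entropy below is finite, because $\mathbf X,J,K$ take finitely many values and the outputs have bounded densities and finite variances.

### Step 1: the identity

Put
$$U_i=(J,Y_1,\dots,Y_{i-1},Z_{i+1},\dots,Z_n),\qquad U=(Q,U_Q).$$
The variable $U_i$ is a function of outputs other than $Z_i$, and all outputs are independent given $\mathbf X$. Hence
$$\text{the conditional law of $Z$ given $(U,Y,\mathbf X)$ is } p(z|X). \tag{3}$$

The pairs $(U_i,Y_i)$ and $(U_{i+1},Z_{i+1})$ list the same variables. At the two ends, $(U_1,Z_1)$ is $(J,\mathbf Z)$ and $(U_n,Y_n)$ is $(J,\mathbf Y)$, where $J$ is a function of $\mathbf Y$. So, for $S$ either constant or equal to $\mathbf X$,
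$$
\begin{aligned}
H(J,\mathbf Z|S)-H(\mathbf Y|S)
&=\sum_{i=1}^n\big[H(U_i,Z_i|S)-H(U_i,Y_i|S)\big]\\
&=n\big[H(Z|U,S)-H(Y|U,S)\big].
\end{aligned}\tag{4}
$$

### Step 2: its two readings

With $S$ constant, (4) and (2) give
$$H(J,\mathbf Z)\le n\big[H(Y)+H(Z|U)-H(Y|U)\big]. \tag{5}$$

Now take $S=\mathbf X$. By (3), $H(Z|U,\mathbf X)=H(Z|U,X)=H(Z|X)$. Also $H(Y|U,\mathbf X)\le H(Y|U,X)$, because $(U,\mathbf X)$ determines $X$. So (4) and (2) give
$$H(J,\mathbf Z|\mathbf X)\ge n\big[H(Y|X)+H(Z|U,X)-H(Y|U,X)\big]. \tag{6}$$

Subtract (6) from (5), term by term:
$$I(\mathbf X;J,\mathbf Z)\le n\big[I(X;Y)+I(X;Z|U)-I(X;Y|U)\big]. \tag{7}$$

Since $J$ and $\mathbf Z$ are independent given $\mathbf X$, the left side of (6) equals $H(J|\mathbf X)+nH(Z|X)$. Thus (6) says exactly that $H(J|\mathbf X)\ge nI(U;Y|X)$. Together with $H(J)\le nC_1$ and $I(\mathbf X;J)\le I(\mathbf X;\mathbf Y)\le nI(X;Y)$, this gives
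$$I(\mathbf X;J)\le n\min\{I(X;Y),\ C_1-I(U;Y|X)\}. \tag{8}$$

Exchanging the relays, with the same $Q$, gives a variable $V$ that satisfies the mirror images of (3), (7) and (8).

### Step 3: the five constraints

By Fano's inequality, $n(R-\varepsilon_n)\le I(\mathbf X;J,K)$ with $\varepsilon_n\to0$. Moreover,
$$I(\mathbf X;J,K)\le\min\big\{I(\mathbf X;J,\mathbf Z),\ \ I(\mathbf X;\mathbf Y,K),\ \ I(\mathbf X;J)+I(\mathbf X;K)\big\}.$$
The first two bounds are data processing. The third holds because $J$ and $K$ are independent given $\mathbf X$.

Apply (7), (8) and their mirror images. With $R-\varepsilon_n$ in place of $R$, the first entry gives (1b), the second gives (1d), and the third gives (1a), (1c) and (1e).

No mutual information in (1a)–(1e) involves both $U$ and $V$. We may therefore redraw them independently given $(X,Y,Z)$. By (3) and its mirror image, the resulting law is admissible.

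### Step 4: cardinalities and the limit

Suppose the alphabets are finite, so that $U$ takes finitely many values. Keep the laws $p(x,y|u)p(z|x)$ and vary the weights $p(u)\ge0$, subject to preserving $p(x,y)$ and $H(Y|X,U)$. These $|\mathcal X||\mathcal Y|+1$ linear equations force $\sum_u p(u)=1$. They define a nonempty polytope on which $I(U;Y|X)$ is constant.

The quantity $I(X;Z|U)-I(X;Y|U)$ is linear in the weights, so it is maximized at a vertex. A vertex has at most $|\mathcal X||\mathcal Y|+1$ nonzero weights. Moving to this vertex decreases no right side in (1a)–(1e). Treat $V$ in the same way.

The admissible laws with these cardinalities form a compact set, on which the five right sides are continuous. A subsequential limit as $n\to\infty$ removes $\varepsilon_n$.

In the Gaussian case, Step 3 shows that $R$ is at most the supremum, over admissible laws, of the smallest right side. Theorem 2, whose proof does not use this section, shows that the supremum is attained. ∎

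## 3. The Gaussian evaluation

For $0<s\le1$ put
$$D(c)=1+\alpha^2+\beta^2-2\alpha\beta c-c^2,\qquad W(s)=\inf_{0\le c<s}\frac{s^2D(c)}{s^2-c^2}.$$
Let $b(s_1,s_2)$ be the smallest of the five numbers
$$
\begin{gathered}
\tfrac12\log(1+\beta^2)+C_1+\log s_1,\qquad \tfrac12\log W(s_1),\\
\tfrac12\log(1+\alpha^2)+C_2+\log s_2,\qquad \tfrac12\log W(s_2),\\
C_1+C_2+\log s_1+\log s_2 .
\end{gathered}
$$
The Gaussian bound of [2, Theorem 3.1], as stated in [1, Theorem 2], is
$$R\le B:=\sup\{b(s_1,s_2):\ 2^{-C_j}\le s_j\le1,\ j=1,2\}.$$
Their angles correspond to $s_j=\sin\theta_j$ and $c=\cos\omega$.

**Theorem 2** ([1, Lemmas 1 and 2]). *For the Gaussian channel, the supremum over admissible laws of the smallest right side in (1a)–(1e) equals $B$. It is attained by a jointly Gaussian law.*

Write $F(U)$ for the right side of (1b). Laws with $I(U;Y|X)=\infty$ or $I(V;Z|X)=\infty$ can be ignored, by (1e).

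**Lemma 3.** *If an admissible law has $I(U;Y|X)=-\log s$, then $F(U)\le\frac12\log W(s)$.*

*Proof.* The value $F(U)$ depends only on the laws of $(U,X,Y)$ and $(U,X,Z)$. We use this freedom to correlate the two noises.

Let $T=(U,X)$. Since $I(T;\xi)=I(U;Y|X)$ is finite, $\xi$ has a conditional density $f_T$, and $h(\xi|T)=h(\xi)+\log s$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, with $\varphi(\pm\infty)=0$. Define
$$g_T(t)=\Phi^{-1}\big(\Pr\{\xi\le t\mid T\}\big),\qquad G=g_T(\xi).$$
Then $G$ is standard normal, independent of $T$, and a function of $(U,X,Y)$.

Given $T$, the events $\{\xi>t\}$ and $\{G>g_T(t)\}$ agree almost surely. Hence $\mathbb E[G\,1_{\{\xi>t\}}\mid T]=\varphi(g_T(t))$. Write $\xi=\int(1_{\{\xi>t\}}-1_{\{0>t\}})\,dt$. By Fubini's theorem,
$$m:=\mathbb E[G\xi]=\mathbb E\int\varphi(g_T(t))\,dt\ \ge\ \mathbb E\,\frac{\varphi(G)}{f_T(\xi)}\ \ge\ 2^{\,h(\xi|T)-h(G)}=s .$$
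The first inequality restricts the integral to $\{f_T>0\}$, and the second is Jensen's.

Fix $0\le c<s$ and put $\rho=c/m\le c/s<1$. With a fresh standard normal $\zeta$, set
$$\eta'=\rho G+\sqrt{1-\rho^2}\,\zeta,\qquad Z'=\beta X+\eta'.$$
The noise $\eta'$ is standard normal and independent of $(U,X)$, so $(U,X,Z')$ has the law of $(U,X,Z)$. Also $\mathbb E[\xi\eta']=c$, so
$$\det\operatorname{Cov}(Y,Z')=(\alpha^2+\beta^2-2\alpha\beta c)\operatorname{Var}X+1-c^2\le D(c).$$
The chain rule and the Gaussian maximum entropy bound now give
$$
\begin{aligned}
F(U)&\le I(X;Y)+I(X;Z'|Y,U)\\
&\le h(Y,Z')-h(Y|X)-h(Z'|X,Y,U)\\
&\le\tfrac12\log\frac{D(c)}{1-\rho^2}\ \le\ \tfrac12\log\frac{s^2D(c)}{s^2-c^2}.
\end{aligned}
$$
Take the infimum over $c$. ∎

**Lemma 4.** *The function $W$ is continuous on $(0,1]$, and $W\ge1+\max(\alpha^2,\beta^2)$. For $X\sim\mathcal N(0,1)$ and each $s\in(0,1]$, some admissible jointly Gaussian $U$ has $I(U;Y|X)=-\log s$ and $F(U)=\frac12\log W(s)$.*

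*Proof.* Consider
$$q(\lambda)=\lambda^2-(1+\alpha^2+\beta^2+s^2)\lambda+s^2(1+\alpha^2)(1+\beta^2).$$
We have $q(1+\alpha^2)=-(1+\alpha^2)\beta^2(1-s^2)\le0$, and likewise $q(1+\beta^2)\le0$. So the larger root $\Lambda$ of $q$ is real, continuous in $s$, and at least $1+\max(\alpha^2,\beta^2)$.

We first show that $W(s)=\Lambda$. The quadratic in $c$
$$s^2D(c)-\Lambda(s^2-c^2)=(\Lambda-s^2)c^2-2\alpha\beta s^2c+s^2(1+\alpha^2+\beta^2-\Lambda)$$
has discriminant $4s^2q(\Lambda)=0$. Therefore
$$\frac{s^2D(c)}{s^2-c^2}=\Lambda+\frac{(\Lambda-s^2)(c-c_*)^2}{s^2-c^2},\qquad c_*=\frac{\alpha\beta s^2}{\Lambda-s^2}.$$
Since $\Lambda-s^2\ge\alpha\beta$, we have $0<c_*\le s$. The term added to $\Lambda$ is nonnegative on $[0,s)$ and tends to zero as $c\uparrow c_*$, even when $c_*=s$. Thus $W(s)=\Lambda$.

It remains to construct $U$. If $s=1$, then $\Lambda=1+\max(\alpha^2,\beta^2)$, and either $U=X$ or a constant $U$ works.

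If $s<1$, put $\kappa=\sqrt{1-s^2}$ and $A=s^2(1+\alpha^2)$, so that $A<\Lambda$. With a fresh standard normal $\zeta$, take
$$U=tX+\kappa\xi+s\zeta .$$
For every real $t$ we have $\operatorname{Var}(Y|X,U)=s^2$, so $I(U;Y|X)=-\log s$. Also
$$2^{2F(U)}=A\,\frac{\operatorname{Var}(Z|U)}{\operatorname{Var}(Y|U)}=\frac{A\,(t^2+1+\beta^2)}{t^2-2\alpha\kappa t+\alpha^2+s^2}.$$
This equals $\Lambda$ exactly when
$$(\Lambda-A)t^2-2\Lambda\alpha\kappa t+\Lambda(\alpha^2+s^2)-A(1+\beta^2)=0.$$
The discriminant is $-4Aq(\Lambda)=0$, so $t=\Lambda\alpha\kappa/(\Lambda-A)$ is a solution. ∎

*Proof of Theorem 2.* The function $W$ is symmetric in $\alpha$ and $\beta$, so both lemmas also apply to $V$.

Given an admissible law, put $s_1=2^{-I(U;Y|X)}$ and $s_2=2^{-I(V;Z|X)}$. We have $I(X;Y)\le\frac12\log(1+\alpha^2)$ and $I(X;Z)\le\frac12\log(1+\beta^2)$. With Lemma 3, this shows that the smallest right side in (1a)–(1e) is at most $b(s_1,s_2)$. Conversely, by Lemma 4, every value of $b$ on $(0,1]^2$ is attained by a jointly Gaussian admissible law.

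If $s_1<2^{-C_1}$, the first entry of $b$ is below $\frac12\log(1+\beta^2)$, and hence below every value of $\frac12\log W$. Raising $s_1$ to $2^{-C_1}$ therefore cannot decrease $b$. The same holds for $s_2$. So the supremum of $b$ over $(0,1]^2$ is its supremum $B$ over the compact rectangle $2^{-C_j}\le s_j\le1$. It is attained there because $b$ is continuous. ∎
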